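# Schemes and the double scaling limit of tensor models with arbitrary interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $O(N)^d$-invariant tensor models of any rank $d\geq 3$ with an arbitrary finite set of interactions, scaled as in the work of Carrozza–Tanasa and Ferrari–Rivasseau–Valette.

First, we classify their leading order graphs, a problem left open by Ferrari, Rivasseau and Valette.

Second, we prove that every order of the $\frac1N$-expansion is described by finitely many schemes, and that its generating function is algebraic.

Finally, we determine the double scaling limit under two hypotheses which hold, for instance, when all interactions up to a given order are present. For all positive couplings the limit is one of three universal series. In ranks 3, 4 and 5 it is always a sum over binary trees.

## 1 Introduction

Each order of the $\frac1N$-expansion of a tensor model usually contains infinitely many Feynman graphs. Gurau and Schaeffer [GS13] organised them for the colored model by adapting the schemes of maps [CMS09]: after melons are removed and ladders are shortened, finitely many graphs remain at each order. They deduced that each order is algebraic and found the double scaling limit, whose nature changes in rank 6. The quartic melonic model was treated in parallel in [DGR13], and further melonic interactions in [BGRT14] through Schwinger–Dyson equations.

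For non-melonic interactions, progress has been made one model at a time. Results exist for the multi-orientable model [FT15, GTY15], the $U(N)^2\times O(D)$ model [BCTV20], the quartic $O(N)^3$ model and two multi-matrix models [BNT21, BNT22, Nad23], and the prismatic model [KMT23]. These proofs inspect the short faces of a given interaction, or reduce the model to one where this has been done.

On the other hand, a $\frac1N$-expansion exists for *every* interaction [CT16, FRV19]. Three questions about it have remained open.

1. What are its leading order graphs? This is stated as an open problem in [FRV19], where the complete interaction of prime rank is solved. The sextic $O(N)^3$ model was treated in [BKMT25].
2. Does the scheme decomposition extend to general interactions [Nad23]?
3. Is the double scaling limit always governed by broken chains arranged in trees [Nad23, Question 2]? The model with all connected sextic interactions is proposed as the next case in [KMT23].

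We answer the first two questions in general. We answer the third under two explicit hypotheses, and show by an example that the conclusion can fail without them. As in the works above, all statements hold order by order in $\frac1N$. They concern the scaling of [CT16, FRV19]; larger scalings can produce planar maps [BDR15].

**Organisation of the paper.**

- Section 2 defines the models and states the results.
- Section 3 classifies the leading order.
- Section 4 establishes the scheme decomposition and algebraicity.
- Section 5 derives the double scaling limit.
- Section 6 discusses the hypotheses.

## 2 The models and their $\frac1N$-expansion

### 2.1 Graphs and their degree

Fix $d\geq3$. A *bubble* $B$ is a finite non-empty multigraph, not necessarily connected, in which every vertex meets exactly one edge of each color $1,\dots,d$. We write $|B|$ for its number of vertices and $f_{ij}(B)$ for its number of cycles of colors $i,j$. We set

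$$\rho(B)=d-\frac1{d-1}\sum_{i<j}f_{ij}(B),\qquad \rho(\emptyset)=d .$$

A bubble is *maximally single-trace* (MST) if all $f_{ij}$ equal 1. The bubble with two vertices is denoted $\Theta$. Any other MST bubble has no multiple edge, and so has at least $d+1$ vertices. The *pillow of color $i$* is obtained from two copies of $\Theta$, its *sides*, by cross-connecting their edges of color $i$.

A *graph* $H$ is a finite family of bubbles, its *nodes*, with a partial matching of their vertices by $E(H)$ *lines* (the edges of color 0). Unmatched vertices are *legs*, and a *vacuum graph* has no legs. Words such as connected, loop, block and minor refer to the multigraph of nodes and lines. A set of nodes stands for the subgraph it induces.

A *face of color $i$* is a cycle alternating between lines and edges of color $i$. Its length is its number of lines. There are $F_i(H)$ such faces, and $F=\sum_iF_i$. The *boundary* $\partial H$ is the bubble on the legs whose edges of color $i$ join the ends of the open alternating paths.

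For $i<j$ we build a surface $\Sigma_{ij}(H)$ as follows.

- A node $v$ becomes a sphere with $f_{ij}(v)$ holes, bounded by the $ij$-cycles of $v$.
- A line becomes a band, with one side continuing color $i$ and the other color $j$.
- Each face of color $i$ or $j$ is filled with a disc.

The remaining boundary circles are the $ij$-cycles of $\partial H$. For connected $H$, let $\gamma_{ij}(H)$ be the Euler genus of the surface with these circles capped. The *degree* of $H$ is

$$\omega(H)=\frac1{d-1}\sum_{i<j}\gamma_{ij}(H)\in\tfrac1{d-1}\mathbb N .$$

For vacuum graphs this is a multiple of the index of [FRV19]. Euler's relation reads

$$2-\gamma_{ij}=\sum_v\big(2-f_{ij}(v)\big)-E+F_i+F_j+f_{ij}(\partial H).$$

Summing over $i<j$ gives

$$\sum_v\rho(v)-\frac d2E(H)+F(H)=\rho(\partial H)-\omega(H).\tag{1}$$

Let $P$ be a connected subgraph of a connected graph $H$, with $\partial P\neq\emptyset$. *Contracting* $P$ means replacing it by the single node $\partial P$. This preserves $\partial H$ and all faces not contained in $P$. Hence (1) gives

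$$\omega(H)=\omega(P)+\omega(H/P).\tag{2}$$

In particular, the degrees of disjoint connected subgraphs of $H$ add up to at most $\omega(H)$.

### 2.2 The models

Let $\mathcal B$ be a finite set of connected bubbles with $4\le|B|\le2p$, and fix couplings $t_B>0$. Let $I_B(T)$ be the invariant of a real tensor $T$ of rank $d$ and size $N$ encoded by $B$. The action is

$$S(T)=-\frac{N^{d/2}}{2g}I_\Theta(T)+\sum_{B\in\mathcal B}\frac{t_B}{|\mathrm{Aut}\,B|}N^{\rho(B)}I_B(T).$$

For the tetrahedron and the pillows in rank 3, this is the model of [CT16, Nad23]. By Wick's theorem and (1), the free energy is a sum over connected vacuum graphs with nodes in $\mathcal B$,

$$\mathcal F=\sum_{\mathcal G}N^{d-\omega(\mathcal G)}\frac{g^{E(\mathcal G)}\prod_vt_v}{|\mathrm{Aut}\,\mathcal G|}.$$

The normalised 2-point function is

$$G_N(g)=1+2N^{-d}g\,\partial_g\mathcal F=\sum_\omega N^{-\omega}G_\omega(g).$$

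We will often use that a connected graph with connected nodes has no non-trivial automorphism fixing a vertex.

### 2.3 Main results

An *elementary cut* of an MST bubble is a set of vertices left by exactly one edge of each color. To *split* the bubble along it, close each side with a new vertex and join the two new vertices by a line. Both pieces are MST, and by (2) splitting a node preserves the degree.

An MST bubble other than $\Theta$ is *prime* if every elementary cut has a single vertex on one side. The *mirror melon* of an MST bubble consists of two copies of it, each vertex being joined to its copy. It has degree 0 by (1).

**Definition 1.** A vacuum graph with MST nodes is *melonic* if, after splitting its nodes into primes and erasing the nodes $\Theta$, it is obtained from a closed line by successive insertions of prime mirror melons on lines.

A *dissection* of a node $v$ is a partition of its vertices into classes $S$, together with an MST bubble $v_S$ on each class. It is *non-crossing* if joining each vertex of $v$ to its copy in the corresponding $v_S$ gives a graph of degree 0, called the *star* of $v$.

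Melonic graphs have degree 0 by (2). Each bubble has finitely many dissections.

**Theorem 1.** *Let $\mathcal G$ be a connected vacuum graph with arbitrary nodes, whose loops have been subdivided by nodes $\Theta$. Partition the vertices of each node according to the block containing their line. Then $\omega(\mathcal G)=0$ if and only if these partitions extend to non-crossing dissections for which every block, with the $v_S$ as nodes, is melonic. Such a graph has no $K_4$ minor.*

**Definition 2.** A *chain* is a connected graph $P$ of degree 0 whose legs are partitioned into two sets $L$ and $R$, with $R$ possibly empty, such that for all $i<j$ each set consists of consecutive vertices of one $ij$-cycle of $\partial P$.

Let $n_i$ be the number of edges of color $i$ between $L$ and $R$ in $\partial P$. Then $n_i+n_j\in\{0,2\}$ for all $i\ne j$. Since $d\ge 3$, there are three cases.

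- All $n_i$ vanish: the chain is *broken*.
- One $n_i$ equals 2 and the others vanish: the chain has *color $i$*.
- All $n_i$ equal 1: the chain behaves like a propagator.

**Theorem 2.** *Fix $d$, $p$ and $\omega$.*

1. *There is a constant $C$ with the following property. Every connected vacuum graph of degree $\omega$, whose nodes have at most $2p$ vertices, has a non-empty set $X$ of at most $C$ nodes such that each component of its complement is a chain with at most $8p$ legs.*
2. *For every $\mathcal B$ and all couplings, $G_\omega(g)$ is algebraic. It converges in a disc which does not depend on $\omega$.*

Contracting the chains gives a *scheme* of degree $\omega$ and of bounded size, so finitely many schemes generate each order. We do not claim that the scheme of a graph is unique. The first statement also applies to bipartite models and to smaller scalings, whose graphs of a given order have bounded degree.

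For the double scaling limit, call a bubble *realizable* if it is the boundary of a connected graph of degree 0 with nodes in $\mathcal B$. Elements of $\mathcal B$ are realizable. We make two hypotheses.

- **(A)** Every MST bubble $B$ with $4\le|B|<2p$ is realizable.
- **(B)** The bubble $\Theta\sqcup\Theta$ is realizable.

Hypothesis (A) is empty when $2p\le d+1$. Hypothesis (B) says that the model has a broken chain with two legs at each end. It holds as soon as two pillows of different colors are realizable: join a side of one to a side of the other. It therefore holds if $\mathcal B$ contains an MST bubble, because a mirror melon opened at two lines adjacent along color $i$ realizes the pillow of color $i$.

Thus (A) and (B) cover the quartic $O(N)^3$ model, every MST complete interaction in any odd rank, and the model of all connected bubbles with at most $2p$ vertices. They also cover the model of all connected bubbles with exactly $2p$ vertices, since a smaller bubble is realized by melonic insertions on its edges, closed by loops.

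Let $\omega_1$ be the least positive degree of a vacuum graph of the model, and put $\theta=\min(\omega_1,2d/3)$.

**Theorem 3.** *Assume* (A) *and* (B)*. Then $\omega_1\le d-2$. There are positive constants $g_c,G_c,K,a,b$ such that every $G_\omega$ converges for $|g|<g_c$ and, as $\epsilon=1-g/g_c\downarrow0$,*

$$G_0=G_c-K\sqrt\epsilon+O(\epsilon),\qquad G_\omega=K\,\epsilon^{\frac12-\frac\omega\theta}\big(c_\omega+o(1)\big)\quad(\omega>0).$$

*The series $U(x)=\sqrt x-\sum_{\omega>0}c_\omega x^{1/2-\omega/\theta}$ is the expansion at $x=\infty$ of*

$$U(x)=\begin{cases}\sqrt{x-a}&\text{if }\omega_1<2d/3,\\ y(x-a)&\text{if }\omega_1=2d/3,\\ y(x)&\text{if }\omega_1>2d/3,\end{cases}$$

*where $y=\sqrt x-\frac b{4x}-\cdots$ is the formal solution of $y^2+by'=x$. For $d\le5$ only the first case occurs.*

In other words, when $x=N^\theta\epsilon$ is held fixed, $N^{\theta/2}(G_N-G_c)$ tends term by term to $-KU(x)$. The dominant graphs are binary trees of broken chains in the first case, and cubic graphs of broken chains in the third. For $d=3$ and $\omega_1=\frac12$ we get $c_\omega=2\,\mathrm{Cat}_{2\omega-1}(a/4)^{2\omega}$, the Catalan series of [Nad23].

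### 2.4 Overview of the strategy

The proof has three steps.

1. A parity argument shows that a wheel cannot be planar in all the surfaces $\Sigma_{ij}$ at once. This replaces the inspection of short faces.
2. Graph minor theory turns this obstruction into a scheme decomposition.
3. We cut graphs along a fixed broken chain and prove that the pieces are subcritical. Only a scalar integral remains.

The second step borrows the ideas of protrusions [BFL+16] and finite types [Cou90]. The third uses an intermediate field and a bootstrap in the spirit of [Sim80].

We quote the following facts about finite graphs; see [Die17] for background.

- **(G1)** A graph of sufficiently large tree-width has an $r\times r$ grid minor [RS86].
- **(G2)** A simple graph without $K_4$ minor has tree-width at most 2 and a vertex with at most two neighbours.
- **(G3)** In a vertex-weighted graph of tree-width $k$, one can delete $k+1$ vertices so that each remaining component has at most half of the weight.
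- **(G4)** A connected simple graph has a tree-decomposition with adhesion sets of size at most 2, whose torsos are 3-connected, are cycles, or have at most two vertices. The two vertices of an adhesion pair are joined by a path on each side. This combines the block decomposition with Tutte's [Tut66].
- **(G5)** The faces of a 3-connected plane graph are bounded by induced non-separating cycles [Tut63a].
- **(G6)** The number of connected planar multigraphs with $n$ edges is at most exponential in $n$ [Tut63b].

## 3 Leading order of the $\frac1N$-expansion

We begin with two consequences of planarity.

**Lemma 1.** *Let $H$ be connected of degree 0. Let $P,A,A'$ be disjoint connected subgraphs.*

1. *The legs of $P$ joined to $A$ lie on one $ij$-cycle of $\partial P$. They do not interlace with those joined to $A'$.*
2. *If $\partial P$ is MST and $A,A'$ both receive legs of $P$ and together receive all of them, then those joined to $A$ form an elementary cut.*
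3. *If $H$ is a vacuum graph and $P$, $H-P$ are connected induced subgraphs, contracting both gives a mirror melon.*

*Proof.* The surface $\Sigma_{ij}(P)$ lies in the sphere obtained by capping $\Sigma_{ij}(H)$. Each of $A,A'$ lies in one complementary disc, and they are disjoint. This proves the first statement.

In the second, let $n_i$ edges of color $i$ cross the cut. Then $n_i+n_j=2$ for all $i\neq j$, so all $n_i$ equal 1.

In the third, both boundaries are MST by the first statement. Equation (1) then gives $F=dE/2$. All faces therefore have length 2, and the lines define an isomorphism of bubbles. ∎

**Lemma 2.** *Let the nodes of $H$ be partitioned into four connected sets $O,A_1,A_2,A_3$, any two of which are joined by a line. If all legs of $H$ belong to $O$, then $\omega(H)>\omega(O)$.*

*Proof.* Contract the four sets. By (2), it is enough to show that the resulting graph has positive degree. Suppose that it does not, and fix $i<j$.

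Removing one node leaves the other three connected. By Lemma 1, all lines at that node are attached to one of its circles. After filling in the other circles, we have a plane multigraph whose underlying simple graph is $K_4$.

A plane $K_4$ has one triangular region for each triple of vertices, and adding a parallel edge splits off a digon. So exactly one region is a triangle on $A_1,A_2,A_3$. It meets no leg, and is therefore a face of color $i$ or $j$.

Let $m_i$ count the faces of color $i$ and length 3 which go around $A_1A_2A_3$. This number does not depend on $j$. We have shown that $m_i+m_j=1$ for all $i\neq j$, which is impossible with three colors. ∎

**Proof of Theorem 1.** The branch sets of a minor of a connected graph extend to a partition into connected sets. So Lemma 2 excludes $K_4$ minors at degree 0. Note also that a vacuum graph has no bridge, since bubbles have an even number of vertices.

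*Necessity.* Let $\omega(\mathcal G)=0$ and let $D$ be a block. For each node $v$ of $D$, contract the component of $v$ in $\mathcal G$ deprived of the lines of $D$. This gives a 2-connected graph $\tilde D$ of degree 0, whose nodes we take as the $v_S$.

By Lemma 1, $v_S$ is MST and is identified with the boundary of $\tilde D-v_S$. Hence contracting the components of $\mathcal G-v$ produces the star of $v$, and this star has degree 0.

It remains to show that $\tilde D$ is melonic. Splitting a node and erasing a $\Theta$ preserve 2-connectivity, unless only a closed line remains. So we may assume that all nodes are prime. If there are two nodes, we have a mirror melon.

Otherwise, by (G2), some node $v$ has exactly two neighbours $u,w$. Its lines to $u$ form an elementary cut. As $v$ is prime, we may assume that a single line joins $v$ to $w$. The graph $\tilde D-\{u,v\}$ is connected, so the lines from $u$ to $v$ form an elementary cut of $u$. There are at least three of them, so $u$ has exactly one other line.

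By Lemma 1, $\{u,v\}$ is then a mirror melon inserted on a line. We contract it to $\Theta$ and conclude by induction.

*Sufficiency.* We use induction on the number of blocks. A non-crossing dissection with one class has $v_S=v$, which settles the case of one block.

Otherwise take a leaf block, attached at a node $v$ along a class $S$. Its other nodes form a connected graph $P$. Since the block is melonic, $P$ has degree 0 and boundary $v_S$. Then $v\cup P$ has degree 0, because it contracts to a subgraph of the star of $v$.

Contract $v\cup P$ into a node $v'$. The remaining classes form a non-crossing dissection of $v'$, whose star is a contraction of the star of $v$. The degree is unchanged and there is one block fewer. ∎

## 4 The scheme decomposition

Throughout this section, nodes have at most $2p$ vertices and $m=(d-1)\omega$. The first part of Theorem 2 rests on two lemmas.

**Lemma 3.** *The tree-width of a connected vacuum graph of degree $\omega$ is bounded in terms of $m$.*

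**Lemma 4.** *Let $H$ be connected of degree 0, with $k\geq 1$ legs. There is a set $X_H$ of nodes, containing all nodes with legs and of size bounded in terms of $k$ and $p$, such that every component of $H-X_H$ is a chain with at most $8p$ legs.*

### 4.1 Proof of Lemma 3

By (G1), it suffices to exclude a large grid minor. Suppose that there is one, and extend its branch sets to a partition of the nodes into connected cells.

Choose $s=13(m+1)$ squares of $2\times2$ cells, separated from one another and from the border by rows and columns of cells. The adjacencies between these squares form a minor of $\mathcal G$. It embeds in $\Sigma_{12}(\mathcal G)$, whose Euler genus is at most $m$, so it has at most $3s+3m$ edges. Its average degree is below 12. Hence there are $m+1$ pairwise non-adjacent squares $H_1,\dots,H_{m+1}$.

Let $O_0$ be their complement, which is connected and adjacent to each of their cells. Put $O_r=O_{r-1}\cup H_r$. All legs of $O_r$ belong to $O_0$.

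Merge two adjacent cells of $H_r$ and apply Lemma 2. This gives $\omega(O_r)\geq\omega(O_{r-1})+\frac1{d-1}$. After $m+1$ steps the degree exceeds $\omega$, a contradiction. ∎

### 4.2 Proof of Lemma 4

Take a tree-decomposition $(T,(W_t))$ of the simple graph underlying $H$, as in (G4).

**The 3-connected torsos are small.** Let $\Lambda$ be such a torso, with bag $W_t$. Merge each component of $H-W_t$ into one of its neighbours. We obtain a partition of $H$ into connected cells whose adjacency graph is $\Lambda$. Distinct edges of $\Lambda$ at a node account for distinct lines at that node, so $\Lambda$ has maximal valency at most $2p$. It is also planar, being a minor of $H$.

Suppose that no cell on some face of $\Lambda$ carries a leg. Divide this face into three arcs and let $O$ be the rest. By (G5), Lemma 2 applies and gives $\omega(H)>0$, which is false.

So every face meets one of at most $k$ cells. There are at most $2pk$ faces, and Euler's relation gives $|\Lambda|\le4pk$.

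**Choice of $X_H$.** For each node with legs, choose a bag containing it. Let $T_0$ be the smallest subtree of $T$ containing these bags. Call *special* the chosen bags and the branch points of $T_0$. The number of special bags, and of edges of $T_0$ incident to them, is bounded in terms of $k$.

Let $X_H$ consist of:

- the nodes with legs;
- the adhesion sets of the edges of $T_0$ incident to special bags;
- all nodes of the special bags whose torso is not a cycle.

This set has bounded size, and each of its elements lies in a special bag.

**The components are chains.** Delete from $T$ the edges just used. A component $P$ of $H-X_H$ meets only bags of one remaining subtree $T'$. We claim that $P$ has at most four neighbours, and that they are covered by at most two disjoint connected subgraphs of $H-P$.

Suppose first that $T'$ contains no special bag. It is then attached by two deleted edges, and the neighbours of $P$ lie in their two adhesion sets. By (G4), each of these sets lies on a path on the far side. Take these two paths, or their union if they meet.

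Suppose now that $T'$ contains a special bag $W_t$, which is then the only one. All neighbours of $P$ lie in $W_t$.

- If $P$ avoids $W_t$, its neighbours lie in one adhesion set.
- Otherwise the torso is a cycle. Then $P\cap W_t$ lies in an arc between consecutive elements of $X_H$, and these are the only possible neighbours.

In both cases there are at most two neighbours, and we take them as singletons. This proves the claim.

It follows that $P$ has at most $8p$ legs. Partition them according to the subgraph to which they are joined. Lemma 1 shows that $P$ is a chain. ∎

### 4.3 Finiteness of the schemes

Let $k_0$ be the bound of Lemma 3, and root a tree-decomposition of $\mathcal G$ of width at most $k_0$. Consider a lowest bag such that it and the bags below it contain a connected subgraph of positive degree. Put this bag in a set $X_0$, discard all nodes in it or below it, and repeat.

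The subgraphs found in this way are disjoint, so by (2) there are at most $m$ steps. Add one arbitrary node to $X_0$. Each component $H$ of $\mathcal G-X_0$ then has degree 0 and a bounded positive number of legs, and the number of components is bounded. The set

$$X=X_0\cup\bigcup_HX_H$$

proves the first part of Theorem 2.

Chains are planar and have bounded valency. By (G6), the generating series of chains with at most $8p$ legs has a positive radius of convergence. Up to the factor accounting for the root, $G_\omega$ is bounded coefficientwise by a polynomial in $g$ and this series. This gives the common disc of convergence.

### 4.4 Algebraicity

Put $q=2p(k_0+1)$. Consider graphs with nodes in $\mathcal B$ which satisfy the following conditions:

- they have at most $3q+2p$ legs, which are numbered;
- every component has a leg;
- the degrees of the components add up to at most $\omega$.

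Such graphs have no non-trivial automorphism. For a set $U$ of nodes, let $S(U)$ be the set of its legs and $\delta U$ the set of lines leaving it. We decompose a graph $H$ with $k$ legs as follows.

- If $k\le3q$, remove the node carrying leg 1. The new legs are numbered canonically, using the rooting of that node.
- If $k>3q$, take the first set $S$ of legs, in a fixed order, such that $k/3\le|S|\le2k/3$ and $S=S(U)$ for some $U$ with $|\delta U|\le q$. Among the sets $U$ with $S(U)=S$ which minimise $|\delta U|$, there is a least one, by submodularity of cuts. Cut the lines of $\delta U$. Both parts have fewer than $k$ legs.

Call $H$ *admissible* if this recursion never gets stuck. The subgraphs of a connected vacuum graph of degree $\omega$ never get stuck. Indeed, (G3) gives $k_0+1$ nodes such that each of them, and each remaining component, carries at most $k/2$ legs. These pieces can be grouped into two classes with at most $2k/3$ legs each, and at most $q$ lines run between the classes.

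The *type* of $H$ consists of $\partial H$, the left side of (1), and the set of triples

$$\big(S(U),\ |\delta U|,\ \text{whether $U$ is empty, everything, or neither}\big)$$

over all $U$ with $|\delta U|\le q$. There are finitely many types.

The types of the parts and the gluing pattern determine the type of $H$. The type of $H$ determines its components and their total degree, and so whether $H$ belongs to our class. The types also determine whether a gluing is the prescribed decomposition. The choice of $S$ and the minimal cut size are read from the type of $H$. The existence of a smaller minimising set inside $U$ is read from the type of the part $U$.

Let $Y_\xi(h)$ count admissible graphs of type $\xi$, with weight $h$ per vertex and $t_B$ per node. The decomposition gives a finite polynomial system $Y=\Phi(h,Y)$. Removing a node contributes monomials divisible by $h$. Cutting $c$ lines contributes monomials $Y_{\xi_1}Y_{\xi_2}/c!$, since the cut lines have $c!$ numberings.

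The Jacobian of $Y-\Phi$ is the identity at $h=0$, $Y=0$. Hence all $Y_\xi$ are algebraic [Sta99, §6.6]. Finally, $G_\omega-\delta_{\omega,0}$ counts connected graphs of degree $\omega$ with two numbered legs, at $h^2=g$. It is thus a sum of series $Y_\xi$. This completes the proof of Theorem 2. ∎

## 5 Dominant schemes and double scaling limit

We now assume (A) and (B).

### 5.1 Cutting along broken chains

Fix a connected graph $Q$ of degree 0 with boundary $\Theta\sqcup\Theta$, and number its legs. Copies of $Q$ in a graph may overlap, so we first introduce decorations.

A *decoration* of a node $v\in\mathcal B$ is either a symbol $*$ or an isomorphism from $v$ to a node of $Q$. We share the weight $t_v$ equally among the decorations of $v$. Summing over decorated graphs then gives the same free energy.

A *link* is a subgraph mapped isomorphically onto $Q$ by its decorations. Since $Q$ is connected, a link is determined by any one of its nodes. Distinct links are therefore disjoint.

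Replace every link by two nodes $\Theta$. The result is a family of link-free graphs with nodes in $\mathcal B\cup\{\Theta\}$. Conversely, take such a family, pair all its nodes $\Theta$, and choose for each pair one of the 8 identifications with $\partial Q$. Inserting $Q$ at each pair gives a graph whose links are exactly the inserted ones.

Let $V_\omega(g,\sigma)$ count connected link-free vacuum graphs of degree $\omega$. They carry the weights above, an extra weight $\sigma$ per node $\Theta$, and the factor $1/|\mathrm{Aut}|$. Let $\tau(g)$ be 8 times the weight of $Q$. It is a positive multiple of $g^{E(Q)}$, with $E(Q)\geq1$.

Since $\rho(\Theta\sqcup\Theta)=2\rho(\Theta)-d$, each pair carries the weight $\tau N^{-d}$. Wick's theorem gives the identity of formal series

$$e^{\mathcal F}=\Big\langle\exp\sum_\omega N^{d-\omega}V_\omega(g,\sigma)\Big\rangle,\tag{3}$$

where $\sigma$ is a centered Gaussian variable of variance $\tau N^{-d}$.

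Let $\sigma_0(g)$ be the power series solving

$$\sigma_0=\tau\,\partial_\sigma V_0(g,\sigma_0).\tag{4}$$

Its coefficients are non-negative, and its radius of convergence $g_c$ is positive by (G6).

The cycles of nodes $\Theta$ contribute $-\frac12\log(1-g\sigma)$ to $V_0$. So for $0<g<g_c$ we have $g\sigma_0<1$ and

$$\tau g/2\le\sigma_0(1-g\sigma_0)\le \frac1{4g}.$$

Hence $g_c$ and $\sigma_c=\sigma_0(g_c)$ are finite. Differentiating (4) gives $\sigma_0'\geq\tau\,\partial_\sigma^2V_0\cdot\sigma_0'$. By monotone convergence,

$$\tau(g_c)\,\partial_\sigma^2V_0(g_c,\sigma_c)\le1.\tag{5}$$

The main step is that the link-free graphs are not critical at this point.

**Proposition 1.** *There is $z>1$ such that $V_\omega(zg_c,\sigma_c)<\infty$ for every $\omega$.*

A vacuum graph has at least as many lines as nodes $\Theta$. So the proposition implies that every $V_\omega$ is analytic near $(g_c,\sigma_c)$. To pass from degree 0 to higher degrees, we need to close chains.

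### 5.2 Closing a chain

**Lemma 5.** *Every chain with at most $8p$ legs and nodes in $\mathcal B\cup\{\Theta\}$ is an induced subgraph of a connected vacuum graph of degree 0 having a bounded number of further nodes, all in $\mathcal B\cup\{\Theta\}$.*

*Proof.* Let $P$ be the chain and $k$ its number of legs. We first close it with MST bubbles, called *caps*.

If $R=\emptyset$, or if all $n_i$ equal 1, then $\partial P$ is MST and we attach a copy of it.

Otherwise, replace the two edges between $L$ and $R$ in $\partial P$, if there are any, by one edge inside $L$ and one inside $R$. This gives two MST bubbles, and we attach a copy of each. Contract $P$ and apply (1).

- In the broken case, $\rho(\partial P)=0$ and $F=dk/2$.
- In the colored case, $\rho(\partial P)=1$ and $F=dk/2-1$.

So the closed graph has degree 0 in every case.

Only finitely many caps can occur. It therefore suffices to show that each cap $\Gamma$ is $\Theta$ or is realizable.

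In a spanning tree of $P$, take the smallest subtree $T$ containing all neighbours of $\Gamma$. By Lemma 1, every line of $T$ defines an elementary cut of $\Gamma$. These cuts do not cross, so we can split along all of them. We obtain a tree of MST bubbles $\Gamma_v$, indexed by $v\in T$, with boundary $\Gamma$ and degree 0.

The bubble $\Gamma_v$ has one vertex for each line of $T$ at $v$, and one for each line from $v$ to $\Gamma$. Hence $|\Gamma_v|\le|v|\le2p$. If $|\Gamma_v|<2p$, then $\Gamma_v$ is $\Theta$ or is realizable by (A).

If $|\Gamma_v|=2p$, every line at $v$ leads to the connected graph $(T\cup\Gamma)-v$, so $v$ is MST. In the planar surface $\Sigma_{ij}$, the lines around $v$ come in the same cyclic order as the corresponding intervals around $\Gamma$. So $v$ and $\Gamma_v$ have the same $ij$-cycles, as uncolored cycles, for all $i\neq j$.

Neither bubble has a multiple edge. In each, the edges of color $i$ are therefore those common to the $ij$-cycle and the $il$-cycle, for distinct $j,l\ne i$. Thus $\Gamma_v\cong v\in\mathcal B$.

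Substituting realizations for the $\Gamma_v$ and erasing the nodes $\Theta$ realizes $\Gamma$. ∎

### 5.3 Proof of Proposition 1

All weights are evaluated at $(g_c,\sigma_c)$.

**Degree zero.** Let $r_n$ be the total weight of connected link-free vacuum graphs of degree 0 with $n$ lines, rooted at a vertex. Put $s_n=nr_n$. Inserting a node $\Theta$ on a line creates no link. Inserting two distinguished ones and using (5), we get $\sum_ns_n<\infty$.

We next cut such a graph into two large connected parts. Let it have $\nu$ nodes, so that $\nu\le n\le p\nu$, and let $n$ be large. By Theorem 1, (G2) and (G3), there is a set $Z$ of at most three nodes whose removal leaves components with at most $\nu/2$ nodes each. One of them, $D$, has at least $(\nu-3)/6p$ nodes.

Every component of the complement of $D$ meets $Z$. So the largest one, $H_1$, has at least $\nu/6$ nodes. Its complement $H_2$ is connected and contains $D$. At most $6p$ lines join $H_1$ to $H_2$, and we number them.

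For each numbered boundary which occurs in this way, fix one connected graph of degree 0 having this boundary, with all decorations equal to $*$. Replace $H_2$ by the representative of $\partial H_2$, and root the result at the first leg of the representative. Do the same with the two parts exchanged.

The two new graphs have degree 0 by (2), and they are link-free. Given the two boundaries, the roots locate the representatives, so $H_1$ and $H_2$ can be recovered. The weights change by a bounded factor, and the original root has $2n$ possible positions. Hence there are constants $c,C>0$ such that, for large $n$,

$$s_n\le C\sum_{\substack{cn\le n_1,n_2\le n\\ n\le n_1+n_2\le n+C}}s_{n_1}s_{n_2}.\tag{6}$$

For a large integer $n_0$, an integer $M>n_0$ and $z\geq1$, put

$$\psi_M(z)=\sum_{n_0\le n\le M}s_nz^n,\qquad \chi(z)=\sum_{n_0\le n<n_0/c}s_nz^n .$$

Inequality (6) gives $\psi_M\le\chi+C'\psi_M^2$, where $C'$ does not depend on $n_0$, $M$ or $z$.

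Choose $n_0$ so that $\sum_{n\geq n_0}s_n<1/(8C')$. Then choose $z_0>1$ with $\chi(z_0)<1/(5C')$. On $[1,z_0]$ the continuous function $\psi_M$ starts below $1/(2C')$. It cannot take this value, because $\frac12>\frac15+\frac14$. This bound is uniform in $M$, so $r_n=O(z_0^{-n})$.

**Positive degree.** Close a link-free chain by Lemma 5, decorating all new nodes by $*$. The result is link-free. The chain is recovered from it by marking a bounded number of vertices. So the total weight of link-free chains with $n$ lines and at most $8p$ legs is at most a polynomial in $n$ times $z_0^{-n}$.

By Theorem 2, a link-free graph of degree $\omega$ consists of a bounded set of nodes and a bounded number of such chains. Hence $V_\omega(zg_c,\sigma_c)<\infty$ for every $z<z_0$. ∎

### 5.4 The first subleading order

**Lemma 6.** *We have $\omega_1\le d-2$.*

*Proof.* Closing each side of $Q$ with a line gives a vacuum graph of degree 0. Take one with the fewest nodes. It has no cut consisting of two lines, since closing one side would give a smaller one. Some face has length at least 2, since no node is $\Theta$.

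Let $e,e'$ be two lines on such a face, of color $i$. They share no face of another color $j$. Otherwise a closed curve in the sphere $\Sigma_{ij}$ would cross only $e$ and $e'$, and these lines would form a cut.

Cut $e$ and $e'$, and reconnect the four ends so as to split the face of color $i$. The graph stays connected, and two faces merge in each of the other $d-1$ colors. By (1), the new degree is $d-2$. ∎

For $d\le5$, this gives $\omega_1<2d/3$.

### 5.5 Proof of Theorem 3

**The critical point.** Put $W=V_0-\sigma^2/2\tau$. By Proposition 1, $W$ is analytic at $(g_c,\sigma_c)$. If (5) were strict, the implicit function theorem would continue $\sigma_0$ through $g_c$, contradicting Pringsheim's theorem. Hence $\partial_\sigma W=\partial_\sigma^2W=0$ at this point.

The following three numbers, evaluated at $(g_c,\sigma_c)$, are positive:

$$\alpha=g_c\,\partial_g\partial_\sigma W,\qquad\beta=\partial_\sigma^3V_0,\qquad\gamma=\partial_\sigma V_{\omega_1}.$$

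Indeed, the cycles of nodes $\Theta$ contribute to the first two. A graph of degree $\omega_1$ decorated by $*$, with one $\Theta$ inserted, contributes to the third.

It follows that $\sigma_0$ and $\Delta=-\partial^2_\sigma W(g,\sigma_0)$ are convergent series in $\sqrt\epsilon$, with

$$\sigma_0=\sigma_c-\sqrt{2\alpha\epsilon/\beta}+O(\epsilon),\qquad\Delta=\sqrt{2\alpha\beta\epsilon}+O(\epsilon).\tag{7}$$

**The expansion.** Shifting $\sigma$ by $\sigma_0$ in (3) gives

$$\mathcal F=N^dW(g,\sigma_0)-\tfrac12\log(\tau\Delta)+\sum_{\mathcal D}\frac{(N^d\Delta)^{-e(\mathcal D)}}{|\mathrm{Aut}\,\mathcal D|}\prod_{v\in\mathcal D}N^{d-\omega_v}\,\partial_\sigma^{k_v}V_{\omega_v}(g,\sigma_0).\tag{8}$$

The sum runs over connected diagrams $\mathcal D$ with $e(\mathcal D)$ edges. Each vertex $v$ has a valency $k_v$ and a label $\omega_v$, and $k_v\geq3$ whenever $\omega_v=0$. An edge stands for a sequence of links, that is, a broken chain.

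A diagram with $\ell$ independent cycles is of order $N^{d-\omega}$, where $\omega=\sum_v\omega_v+d\ell$. So each order contains finitely many diagrams. Since $\Delta>0$ for $0<g<g_c$, every $G_\omega$ converges for $|g|<g_c$.

The first term of (8) gives

$$G_0=G_c+2\alpha(\sigma_0-\sigma_c)+O(\epsilon).$$

This is the announced expansion, with $K=2\alpha\sqrt{2\alpha/\beta}$.

**The dominant diagrams.** Suppose that $\mathcal D$ has $e\geq1$ edges and $\lambda$ vertices with a positive label. Counting half-edges gives

$$e\le2\lambda+3\ell-3.$$

Equality holds exactly when these $\lambda$ vertices are leaves and all other vertices are cubic.

By Proposition 1 and (7), all vertex weights are convergent series in $\sqrt\epsilon$. After applying $g\partial_g$, the contribution of $\mathcal D$ is therefore

$$O\big(\epsilon^{-e/2-1}\big)=O\big(\epsilon^{\frac12-\lambda-\frac32\ell}\big).$$

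The last bound also holds for a single vertex without edges ($\lambda=1$, $\ell=0$) and for the logarithm ($\lambda=0$, $\ell=1$). Moreover,

$$\omega\geq\lambda\omega_1+d\ell\geq\theta\big(\lambda+\tfrac32\ell\big).$$

So $G_\omega=O(\epsilon^{1/2-\omega/\theta})$. Apart from the two special terms, only diagrams made of cubic vertices of label 0 and leaves of label $\omega_1$ can reach this order. They must have $\ell=0$ if $\omega_1<2d/3$, and $\lambda=0$ if $\omega_1>2d/3$. The same restrictions apply to the two special terms.

**Resummation.** To leading order, these terms have edge weight $(N^d\sqrt{2\alpha\beta\epsilon})^{-1}$, cubic weight $N^d\beta$ and leaf weight $N^{d-\omega_1}\gamma$. They are exactly the terms in the expansion of

$$\log\int d\phi\,\exp N^d\Big(\frac\beta6\phi^3-\alpha\eta\,\phi\Big),\qquad\eta=\epsilon-aN^{-\omega_1},\qquad a=\frac\gamma\alpha,$$

around $\phi=-\sqrt{2\alpha\epsilon/\beta}$. Their contribution to $G_N$ is thus $2\alpha\langle\phi\rangle$.

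Integration by parts and differentiation give

$$\frac\beta2\langle\phi^2\rangle=\alpha\eta,\qquad\partial_\eta\langle\phi\rangle=-\alpha N^d\big(\langle\phi^2\rangle-\langle\phi\rangle^2\big).$$

Writing $2\alpha\langle\phi\rangle=-K\tilde y$, we obtain

$$\tilde y^2+bN^{-d}\,\partial_\eta\tilde y=\eta,\qquad b=\sqrt{\beta/2\alpha^3},$$

with $\tilde y=\sqrt\eta+O(N^{-d})$. Keeping only the terms with $\ell=0$ amounts to setting $b=0$. Keeping only those with $\lambda=0$ amounts to setting $a=0$. The substitution $\epsilon=N^{-\theta}x$ now gives the three expressions for $U(x)$. ∎

## 6 Conclusion

**All three limits occur.** Suppose that $\mathcal B$ consists of the $d$ pillows. If a pillow of color $i$ does not separate its two sides, then $\gamma_{jk}\geq2$ for all $j,k\neq i$, so $\omega\geq d-2$. If every pillow separates its sides, the degree is 0. Hence $\omega_1=d-2$, and the three cases of Theorem 3 correspond to $d\le5$, $d=6$ and $d\geq7$, as in [GS13].

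Suppose instead that $\mathcal B$ contains all connected quartic bubbles. Take the one whose colors $3,\dots,d$ are parallel and whose colors $1,2$ use the two other perfect matchings. Closing it by two lines parallel to color 3 gives degree $\frac1{d-1}$. Trees then dominate in every rank, and the threshold at rank 6 disappears.

**Hypothesis (A) cannot be dropped.** Let $d=3$. Attach one tetrahedron to each side of a pillow of color 1, by one line each, and let $B_*$ be the boundary of this tree. It consists of two tetrahedra whose edges of color 1 have been cross-connected, one edge from each, and $\rho(B_*)=1$. Let $\mathcal B$ consist of $B_*$ and the three pillows, so that (B) holds.

No vacuum graph of degree 0 contains $B_*$. To see this, expand every $B_*$ into its tree. By Lemma 1, each pillow so created separates its two sides. Cutting all these pillows gives a tree of graphs of degree 0, and a leaf of this tree contains exactly one tetrahedron. But (1) forces the number of tetrahedra to be even.

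So $G_0$ does not depend on the coupling $t_*$ of $B_*$. On the other hand, arrange $k$ copies of $B_*$ in a ring, joining adjacent halves in mirror position. This graph has $4k$ lines and at least $5k$ faces, so its degree is at most 3. Hence some $G_\omega$ has radius of convergence at most $t_*^{-1/4}$. For large $t_*$, this order becomes singular before the leading order does.

Theorems 1 and 2 still apply to this model, which leaves the following problem.

**Question 1.** Which double scaling limits arise when a chain that cannot be closed at degree 0 is the first to become critical?

## References

[BCTV20] D. Benedetti, S. Carrozza, R. Toriumi, G. Valette, *Multiple scaling limits of $U(N)^2\times O(D)$ multi-matrix models*, arXiv:2003.02100.

[BDR15] V. Bonzom, T. Delepouve, V. Rivasseau, *Enhancing non-melonic triangulations: a tensor model mixing melonic and planar maps*, arXiv:1502.01365.

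[BFL+16] H. Bodlaender, F. Fomin, D. Lokshtanov, E. Penninkx, S. Saurabh, D. Thilikos, *(Meta) kernelization*, J. ACM 63 (2016).

[BGRT14] V. Bonzom, R. Gurau, J. P. Ryan, A. Tanasa, *The double scaling limit of random tensor models*, arXiv:1404.7517.

[BKMT25] G. Bardy, T. Krajewski, T. Muller, A. Tanasa, *Large-$N$ limit of $O(N)^3$-invariant general sextic tensor model*, arXiv:2510.19646.

[BNT21] V. Bonzom, V. Nador, A. Tanasa, *Double scaling limit for the $O(N)^3$-invariant tensor model*, arXiv:2109.07238.

[BNT22] V. Bonzom, V. Nador, A. Tanasa, *Double scaling limit of multi-matrix models at large $D$*, arXiv:2209.02026.

[CMS09] G. Chapuy, M. Marcus, G. Schaeffer, *A bijection for rooted maps on orientable surfaces*, SIAM J. Discrete Math. 23 (2009).

[Cou90] B. Courcelle, *The monadic second-order logic of graphs I*, Inform. and Comput. 85 (1990).

[CT16] S. Carrozza, A. Tanasa, *$O(N)$ random tensor models*, Lett. Math. Phys. 106 (2016).

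[DGR13] S. Dartois, R. Gurau, V. Rivasseau, *Double scaling in tensor models with a quartic interaction*, arXiv:1307.5281.

[Die17] R. Diestel, *Graph Theory*, 5th edition, Springer, 2017.

[FRV19] F. Ferrari, V. Rivasseau, G. Valette, *A new large $N$ expansion for general matrix-tensor models*, arXiv:1709.07366.

[FT15] É. Fusy, A. Tanasa, *Asymptotic expansion of the multi-orientable random tensor model*, arXiv:1408.5725.

[GS13] R. Gurau, G. Schaeffer, *Regular colored graphs of positive degree*, arXiv:1307.5279.

[GTY15] R. Gurau, A. Tanasa, D. R. Youmans, *The double scaling limit of the multi-orientable tensor model*, arXiv:1505.00586.

[KMT23] T. Krajewski, T. Muller, A. Tanasa, *Double scaling limit of the prismatic tensor model*, arXiv:2301.02093.

[Nad23] V. Nador, *Combinatorial decompositions for deformed or decorated classes of maps*, PhD thesis, Université de Bordeaux, arXiv:2312.00056.

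[RS86] N. Robertson, P. D. Seymour, *Graph minors V. Excluding a planar graph*, J. Combin. Theory Ser. B 41 (1986).

[Sim80] B. Simon, *Correlation inequalities and the decay of correlations in ferromagnets*, Comm. Math. Phys. 77 (1980).

[Sta99] R. P. Stanley, *Enumerative Combinatorics*, vol. 2, Cambridge University Press, 1999.

[Tut63a] W. T. Tutte, *How to draw a graph*, Proc. London Math. Soc. 13 (1963).

[Tut63b] W. T. Tutte, *A census of planar maps*, Canad. J. Math. 15 (1963).

[Tut66] W. T. Tutte, *Connectivity in Graphs*, University of Toronto Press, 1966.
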